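\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Kreg}{\mathcal K}
\newcommand{\bb}{\mathsf b}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
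\title[A direct proof of Legendrian local regularity]{A direct proof of local regularity for Legendrian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Qiu and Zhang proved that a Legendrian mean curvature flow with bounded angle
is locally a single graph with $C^{2,\alpha}$ estimates, provided its height-localised
Gaussian density is close to one. We give a short proof of their theorem. It rests on
one Gaussian integral: at backward time $\sigma$ the density of a smooth sheet exceeds
one by a fixed multiple of $\sigma|B|^2$, up to controlled errors. The proof uses no
monotonicity formula, no limit flow and no rigidity theorem. Both constants in the
theorem are independent of the H\"older exponent, and the range of the weight parameter
is three times as large as before.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

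A smooth mean curvature flow whose Gaussian density ratios stay close to one satisfies
uniform $C^{2,\alpha}$ estimates. This is White's theorem \cite[Theorem~3.1]{Whi05}.
For the Legendrian mean curvature flow in a Sasakian manifold \cite{Smo03,CWZ26}, such a
theorem needs a density which separates sheets at different heights on a Reeb orbit.
Chang, Qiu and Zhang constructed one in \cite{CQZ26a}. They weighted Huisken's kernel
\cite{Hui90} by a function of the angle-corrected height, a quantity whose Lagrangian
form goes back to Neves \cite{Nev07}. In \cite[Theorem~2.15]{CQZ26b} they proved the
corresponding local regularity theorem.

Their proof, the only earlier one known to us, follows White's. It blows up a sequence
of counterexamples, proves a compactness theorem for the $C^{2,\alpha}$ regularity scale
in moving contact charts, and identifies the ancient limit through the equality case of a
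monotonicity formula. It then carries the flatness of the limit back to the sequence.
Here we work with a single flow and read its curvature directly from its density.

\subsection{Local regularity}
Let $X$ be a point of a Legendrian flow in a space-time region $\cU$. Write
$d_1(X,\cU)$ for its distance to the boundary, truncated at a geometric radius $r_1$.
Write $\Theta^\chi_X(\sigma)$ for the density with the height weight
$\chi(v)=e^{-av^2}$. Theorem~\ref{thm:A} states that if
\[
\Theta^\chi_X(\sigma)\le1+\eps\qquad\text{for all flow points $X$ and all }0<\sigma<d_1(X,\cU)^2,
\]
then the flow is one Legendrian graph with $C^{2,\alpha}$ bounds at the scale
$d_1(X,\cU)/C$ about every $X$.

This contains \cite[Theorem~2.15]{CQZ26b} in full. The constants $\eps$ and $C$ depend
only on the dimension, on $a$ and on the angle bound. In particular neither depends on
$\alpha$; for $\eps$ this was shown in \cite[Theorem~5.8]{CQZ26b}. We allow
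$0<a<\frac3{32}$ in place of $0<a<\frac1{32}$, and the ambient manifold need not be
compact. The Heisenberg version of the theorem and the gap theorem for ancient flows
follow at once (Section~\ref{subsec:gap}). The results on the first singular time in
\cite[\S6]{CQZ26b} are deduced there from the local theorem and the almost monotonicity
of \cite{CQZ26a}; we do not revisit that deduction.

\subsection{Outline of the proof}
Suppose that the second fundamental form satisfies $|B|\le1$ on the unit cylinder about
$X$. Then each sheet through $X$ is a graph with bounded derivatives
(Lemma~\ref{lem:sheet}). By Proposition~\ref{prop:density}, its contribution to
$\Theta^\chi_X(\sigma)$ is at least
\begin{equation}\label{eq:intro}
1+\Big(\frac12-\frac{16a}3\Big)\sigma|B|^2-C\big(r_1^{-2}\sigma+\sigma^{3/2}\big),
\end{equation}
with $|B|$ evaluated at the centre. The reason is that the graph, its height and its angle
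are all determined, to the relevant order, by one cubic caloric polynomial.

We use \eqref{eq:intro} twice. At a point of almost maximal curvature it bounds $|B|$
(Proposition~\ref{prop:curv}). It also shows that one sheet already contributes almost
one to the density, which leaves no room for a second (Proposition~\ref{prop:single}).
The only analytic input is the interior Schauder estimate for a linear scalar equation.

The selection of a point of almost maximal curvature is standard; see
\cite{Whi05,Eck04,Has14}. Small-scale expansions of area in terms of $B$ go back to Karp
and Pinsky \cite{KP89}. The closest precedent we know for our use of
\eqref{eq:intro} is due to Bernstein \cite{Ber23}, who used such an expansion to prove
rigidity statements for Colding--Minicozzi entropies without monotonicity. For a fixed
Euclidean submanifold the coefficient of $\sigma$ in the Gaussian area is
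$\frac12|B|^2-\frac14|H|^2$, which has no sign. Evaluating on the earlier slice of a flow
removes the second term, and the height weight costs only $\frac{16a}3|B|^2$.
A different short route to regularity, for varifolds and Brakke flows, is given in
\cite{DGS24}.

\section{Preliminaries}\label{sec:setting}

We keep the definitions and normalisations of \cite[\S2]{CQZ26b} and recall those needed
to state the theorem. Let $(M^{2n+1},\eta,\xi,\Phi,g)$ be a Sasakian manifold, with
$d\eta(V,W)=2g(V,\Phi W)$ and $\overline\nabla_V\xi=-\Phi V$.

\subsection{Charts, flows and the height-localised density}
On $\C^n$, with real coordinates $w=(x,y)$, put
\[
g_0=\tfrac14|dw|^2,\qquad \overline\beta=\tfrac14(x\cdot dy-y\cdot dx).
\]
A \emph{contact normal chart} at $q\in M$ is a chart
$(w,z)\colon U_q\to\{|w|<r_0,\ |z|<z_0\}$, centred at $q$, in which
\begin{equation}\label{eq:chart}
\xi=2\partial_z,\quad \eta=\tfrac12dz+\beta,\quad g=h+\eta\otimes\eta,\qquad
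h=g_0+O(|w|^2),\quad \beta=\overline\beta+O(|w|^3).
\end{equation}
Here $h=h_q$ and $\beta=\beta_q$ are smooth tensors in the variable $w$ alone. For every
$q$ we fix such a chart and a continuous cut-off $\psi_q\colon M\to[0,1]$ supported in
$U_q$. On a compact manifold they are constructed, uniformly in $q$, in
\cite[\S2]{CQZ26a}. Replacing $w$ by $Uw$ with $U\in U(n)$ preserves $g_0$,
$\overline\beta$ and \eqref{eq:chart}; we call this a \emph{rotation} of the chart.

\begin{definition}\label{def:flow}
Let $\cU\subset M\times\R$ be open and $T_*\in(-\infty,\infty]$. A \emph{smooth local
Legendrian flow in $\cU$ with upper end $T_*$} consists of an $n$-manifold $\Sigma$ without
boundary, a relatively open set $\cN\subset\Sigma\times(-\infty,T_*]$, and smooth maps
$F\colon\cN\to M$ and $\theta\colon\cN\to[-C_\theta,C_\theta]$ with the following
properties. The map $\hat F=(F,t)\colon\cN\to\cU$ is proper, $F$ is a Legendrian immersion
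on each time slice $\cN_t$, and for a constant $K$
\begin{equation}\label{eq:F}
H=\Phi\nabla\theta,\qquad \partial_tF=H-2\theta\xi,\qquad(\partial_t-\Delta)\theta=(K+2)\theta .
\end{equation}
Derivatives at $t=T_*$ are one-sided.
\end{definition}

We write $\cM=\hat F(\cN)$ for the trace, and $\gamma_t$, $\mu_t$ for the induced metric
and measure on $\cN_t$. A point of $\cN$ lies \emph{over} a subset of $M\times\R$ if
$\hat F$ maps it into that subset.

Fix $0<a<\frac3{32}$, and put $a_K(\sigma)=4\int_0^\sigma e^{(K+2)s}\,ds$. The
\emph{height-localised density} at $X=(q,t)$ is, in the chart at $q$,
\begin{equation}\label{eq:density}
\Theta^\chi_X(\sigma)=\int_{\cN_{t-\sigma}}\psi_q\,(4\pi\sigma)^{-n/2}
\exp\Big(-\frac{|w|^2}{16\sigma}-av^2\Big)\,d\mu_{t-\sigma},
\qquad v=\frac{z-a_K(\sigma)\theta}{\sigma}.
\end{equation}

Regard $w$ and $z$ as functions on the part of $\cN$ mapped into a chart. With $\Gamma$
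the Christoffel symbols of $h$, we have
\begin{equation}\label{eq:basic}
dz=-2\beta-4\theta\,dt,\qquad \partial_tw=dw(H),\qquad \nabla^2w=dw(B)-\Gamma(dw,dw).
\end{equation}
The first identity says that $F^*\eta=-2\theta\,dt$, and the second that $dw(\xi)=0$. For
the third, $w$ is a Riemannian submersion onto a domain with the metric $h$, and the
slices are horizontal. Covariant derivatives of horizontal fields in horizontal directions
project to covariant derivatives in the base \cite{ONe66}. Hence $w$ is an isometric
immersion of each slice, with second fundamental form $dw(B)$. This has the same norm as
$B$, because $g(B(V,W),\xi)=g(W,\Phi V)=\frac12d\eta(W,V)=0$ for tangent $V,W$.

\subsection{The geometric radius and rescaling}
Put $\bb^2=8C_\theta+4$ and $\cB_r=\{|w|<r,\ |z|<\bb^2r^2\}$. The $C^k$ norm below is the
sum of the suprema of the Euclidean norms of the arrays of coordinate derivatives of
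orders $0,\dots,k$.

\begin{definition}\label{def:r1}
A number $r_1>0$ is a \emph{geometric radius} if $|K+2|r_1^2\le1$ and, for every $q$, the
chart at $q$ contains $\cB_{3r_1}$, the cut-off $\psi_q$ equals $1$ there, and the
coefficients of $h_q$ and $\beta_q$ satisfy
\[
\|h_q(r_1\,\cdot)-g_0\|_{C^4(\{|w|<3\})}+\|r_1^{-1}\beta_q(r_1\,\cdot)-\overline\beta\|_{C^4(\{|w|<3\})}\le\tfrac1{16}.
\]
\end{definition}

The number $r_1$ of \cite[Definition~2.8]{CQZ26b} is chosen so that these conditions hold,
even with $C^8$ norms on $\{|w|<8\}$. We fix any geometric radius. For $X=(q,t)$ and
$r\le3r_1$ the \emph{cylinder} $\cC_r(X)$ is $\cB_r\times(t-r^2,t+r^2)$ in the chart at
$q$. For $X\in\cU$ let $d_1(X,\cU)$ be the largest $r\le r_1$ with $\cC_r(X)\subset\cU$.

To \emph{rescale by $\lambda>0$} is to replace $\eta$, $\xi$, $g$ by $\lambda^2\eta$,
$\lambda^{-2}\xi$, $\lambda^2g+(\lambda^4-\lambda^2)\eta\otimes\eta$, and $(w,z,t)$ by
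$(\lambda w,\lambda^2z,\lambda^2t)$ in every chart. This preserves $\theta$,
\eqref{eq:chart} and \eqref{eq:F}, with $K+2$ replaced by $\lambda^{-2}(K+2)$. It multiplies
$r_1$, $d_1$ and the radii of cylinders by $\lambda$, and it divides $|B|$ by $\lambda$. The
new density at backward time $\lambda^2\sigma$ is the old one at $\sigma$.

From now on $c$ and $C$ denote positive constants depending only on $n$, $a$ and
$C_\theta$, and the same holds for the constants in $O(\cdot)$. If $r_1\ge1$, Taylor's
theorem gives, in every chart and for $|w|<3$,
\begin{equation}\label{eq:unit}
|h-g_0|\le\min\Big\{\frac1{16},\frac{|w|^2}{32r_1^2}\Big\},\qquad
|\beta-\overline\beta|\le|w|^3,\qquad \|h\|_{C^4}\le C,\qquad |K+2|\le1 .
\end{equation}

\subsection{The regularity scale}
Once time has been translated so that the centre under consideration has $t=0$, we write
\[
\Omega_r=\{(x,t)\in\R^n\times\R:\ |x|<r,\ |t|<r^2,\ t\le T_*\}.
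\]
Let $[\,\cdot\,]_\alpha$ be the H\"older seminorm for the parabolic distance
$\max\{|x-x'|,|t-t'|^{1/2}\}$, and $\|f\|_\alpha=\sup|f|+[f]_\alpha$. Subscripts on
functions of $(x,t)$ denote partial derivatives, $D$ is the derivative in $x$, and repeated
indices are summed. Put $\|u\|_{2,\alpha}=\|Du\|_\alpha+\|D^2u\|_\alpha+\|u_t\|_\alpha$.

\begin{definition}[{\cite[Definition~2.11]{CQZ26b}}]\label{def:K}
Let $0<\alpha<1$ and $X\in\cM$. A radius $r\le r_1$ is \emph{admissible} at $X$ if the
following holds after moving $X$ to time $0$, rescaling by $1/r$ and suitably rotating the
chart at $X$. There are $u\colon\Omega_1\to\R^n$ and $\zeta\in C^1(\Omega_1)$ with
\[
\|u\|_{2,\alpha}\le1,\qquad u(0,0)=0,\qquad Du(0,0)=0,\qquad\zeta(0,0)=0,
\]
such that the graph $\{(x,u(x,t),\zeta(x,t),t)\}$ has Legendrian slices and, for the box
$\mathbf B=\{|x|<1,\ |y|<2,\ |z|<\bb^2,\ |t|<1\}$,
\begin{enumerate}[(i)]
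\item $\cM\cap\mathbf B$ is contained in the graph;
\item $\hat F$ is injective on $\hat F^{-1}(\mathbf B)$.
\end{enumerate}
The \emph{regularity scale} $\Kreg(\cM,X)$ is the reciprocal of the supremum of the
admissible radii, and is $\infty$ if there are none.
\end{definition}

\subsection{The density hypothesis and the main theorem}
A flow satisfies $(\mathrm H_\eps)$ if $\Theta^\chi_X(\sigma)\le1+\eps$ whenever $X\in\cM$
and $0<\sigma<d_1(X,\cU)^2$. This condition is invariant under rescaling.

\begin{theorem}[local regularity]\label{thm:A}
There are $\eps\in(0,\frac12]$ and $C\ge3$, depending only on $n$, $a$ and $C_\theta$, with
the following property. Let $M$ be a Sasakian manifold with a geometric radius $r_1$, and
let a smooth local Legendrian flow in $\cU\subset M\times\R$, with any upper end, satisfy
$(\mathrm H_\eps)$. Then for every $X\in\cM$ and every $\alpha\in(0,1)$, all radii
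$r\le d_1(X,\cU)/C$ are admissible at $X$. In particular
\[
\sup_{X\in\cM}d_1(X,\cU)\,\Kreg(\cM,X)\le C .
\]
Moreover $|B|\le C/d_1(X,\cU)$ over $X$.
\end{theorem}

We shall use the classical interior Schauder estimate in the following form.

\begin{fact}[{\cite[Theorem~8.11.1]{Kry96}, \cite[Theorem~4.9]{Lie96}}]\label{fact:schauder}
Let $Z_r=\{|x|<r,\ -r^2<t\le0\}$. Suppose that a smooth function $f$ solves
$f_t-a^{ij}f_{ij}+b^if_i+b^0f=f^0$ on $Z_{3r}$, where $(a^{ij})\ge L^{-1}I$ is symmetric and
the coefficients $a^{ij},b^i,b^0$ have $\|\cdot\|_{1/2}$-norm at most $L$. Then
\[
\|f\|_{1/2;Z_r}+\|f\|_{2,1/2;Z_r}\le C(n,L,r)\big(\sup\nolimits_{Z_{3r}}|f|+\|f^0\|_{1/2;Z_{3r}}\big).
\]
\end{fact}

Every point of $\Omega_{r/2}$ is the top centre of a translate of $Z_{r/2}$ contained in
$\Omega_r$. So the same estimate holds for the pair $\Omega_{r/2}\subset\Omega_r$, with a
constant independent of $T_*$.

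\section{Legendrian graphs under a curvature bound}\label{sec:graphs}

This section turns a bound on $|B|$ into a graph with bounded derivatives. The density
plays no part in it.

\begin{definition}
A point $X\in\cM$ is \emph{controlled at scale $r$} if $r\le d_1(X,\cU)$ and $|B|\le1/r$
over $\cC_r(X)$.
\end{definition}

In this section and the next, $X$ is controlled at scale $1$, so that $r_1\ge1$. We move $X$
to time $0$ and fix a point $P=(p_0,0)\in\cN$ over $X$. The projected tangent plane at $P$
is Lagrangian for $d\beta(0)=d\overline\beta$, so we may rotate the chart at $X$ to make it
$\{y=0\}$. Since $\partial_t\gamma_t=-2\langle H,B\rangle$, equations \eqref{eq:basic} and
\eqref{eq:unit} give
\begin{equation}\label{eq:bounds}
|\nabla w|+|\nabla z|+|\partial_tw|+|\partial_tz|+|\nabla^2w|+|\partial_t\gamma_t|\le C
\qquad\text{over }\cC_1(X).
\end{equation}
By properness, the points over the closure of $\cC_{1/2}(X)$ form a compact subset of $\cN$.
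Hence a \emph{trajectory} $t\mapsto(p,t)$ in $\cN$ can be continued, backwards and forwards
up to $T_*$, for as long as it stays over $\cC_{1/2}(X)$.

\begin{lemma}[the sheet through a point]\label{lem:sheet}
There are $c_0=c_0(n,C_\theta)\in(0,\frac12)$ and a set $S\subset\cN$ containing $P$ with the
following properties.
\begin{enumerate}[(a)]
\item $S$ is open and closed in the set $\cN'$ of points over $\cC_1(X)$ with
$(x,t)\in\Omega_{c_0}$, and $(x,t)$ maps $S$ diffeomorphically onto $\Omega_{c_0}$.
\item Write $y=u(x,t)$, $z=\zeta(x,t)$ and $\theta=\theta(x,t)$ on $S$. Then $u$, $Du$ and
$\zeta$ vanish at the origin, each $u(\cdot,t)$ is $1$-Lipschitz, and
\[
|u_t|+|D^2u|+|D^3u|+|Du_t|+|D^2u_t|+|u_{tt}|+|D\theta|+|D^2\theta|+|\theta_t|\le C .
\]
\item $u_t(0,0)=4u_{ii}(0,0)$ and $|B|^2(P)=4|D^2u(0,0)|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the slope.} Let $\mathsf D_\delta$ be the closed ball of radius $\delta$ about
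$p_0$ in $(\cN_0,\gamma_0)$, and let $I_\delta=\{|t|\le\delta^2,\ t\le T_*\}$. For small
$\delta$, \eqref{eq:bounds} and properness show that $\mathsf D_\delta\times I_\delta$ is a
compact subset of $\cN$ lying over $\cC_{1/2}(X)$, and that
$\frac14\gamma_0\le\gamma_t\le4\gamma_0$ on it. Both $y$ and $\nabla y$ vanish at $P$, so
\eqref{eq:bounds} gives $|y|\le C\delta^2$ on this set.

For $t\in I_\delta$, a $\gamma_t$-geodesic of length $\delta/8$ starting in
$\mathsf D_{\delta/2}$ remains in $\mathsf D_\delta$. Taylor's formula along such geodesics,
with $|y|\le C\delta^2$ and $|\nabla^2y|\le C$, gives $|\nabla y|\le C\delta$ on
$\mathsf D_{\delta/2}\times I_\delta$. Also $|dw(e)|\ge|e|$ for every vector $e$ tangent to a
slice, since $h\le|dw|^2$. We can therefore fix $\delta=\delta(n,C_\theta)$ so that
\begin{equation}\label{eq:slope}
|dy(e)|\le\tfrac12|e|\le|dx(e)|\qquad\text{on }\mathsf D_{\delta/2}\times I_\delta .
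\end{equation}
In particular $\Pi=(x,t)$ is a local diffeomorphism at every point of this set.

\emph{Step 2: the graph.} Let $c_1\le\delta$ be small and $(x',t)\in\Omega_{c_1}$. We have
$|x(p_0,t)|\le Cc_1^2$. Lift the segment from $x(p_0,t)$ to $x'$, through the map $x$, to a
path in $\cN_t$ starting at $p_0$. By \eqref{eq:slope} the lift has $\gamma_0$-length at most
$4(c_1+Cc_1^2)$, which we make less than $\delta/2$. So it stays in $\mathsf D_{\delta/2}$ and
exists to the end. It solves an ordinary differential equation depending smoothly on
$(x',t)$. Its end point thus defines a smooth map $s\colon\Omega_{c_1}\to\cN$ with
$\Pi\circ s=\mathrm{id}$ and $s(0,0)=P$.

Let $c_0\le c_1$ and $S=s(\Omega_{c_0})$. As the image of a section of a local
diffeomorphism, $S$ is open. It is closed in $\cN'$, being the subset on which $s\circ\Pi$ is
the identity. This proves (a) for every such $c_0$.

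\emph{Step 3: the equations.} Put $u=y\circ s$ on $\Omega_{c_1}$. By \eqref{eq:slope} it is
$1$-Lipschitz in $x$. The chain rule gives
\[
\nabla^2y=D^2u(dx,dx)+Du\,\nabla^2x,\qquad \partial_ty=u_t+Du\,\partial_tx ,
\]
so $|D^2u|+|u_t|\le C$ by \eqref{eq:bounds} and \eqref{eq:slope}. Let
$G^{ij}=\langle\nabla x^i,\nabla x^j\rangle$, the inverse of the induced metric $G_{ij}$. By
\eqref{eq:basic},
\[
(\partial_t-\Delta)w=\tr\Gamma(dw,dw)=:(E',E'')\in\R^n\times\R^n .
\]
For a function $f(x,t)$ on the sheet the chain rule gives
$(\partial_t-\Delta)f=f_t-G^{ij}f_{ij}+Df\,E'$. Therefore
\begin{equation}\label{eq:pde}
u_t-G^{ij}u_{ij}=E''-Du\,E',\qquad \theta_t-G^{ij}\theta_{ij}+D\theta\,E'=(K+2)\theta .
\end{equation}
By \eqref{eq:unit}, $G^{ij}$, $E'$ and $E''$ are functions of $(x,u,Du)$ with bounded $C^3$
norm, and $(G^{ij})\ge cI$. At the origin $h=g_0$, $\Gamma=0$ and $Du=0$. So
$G^{ij}=4\delta^{ij}$ and $E'=E''=0$ there, the vectors $2\partial_{x_i}$ are orthonormal,
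and (c) follows.

\emph{Step 4: higher derivatives.} The function $u(\cdot,t)-u(\cdot,t')$ is bounded by
$C|t-t'|$ and has bounded second derivatives. Taylor's formula with step
$\frac12|t-t'|^{1/2}$ gives
\[
|Du(x,t)-Du(x,t')|\le C|t-t'|^{1/2}\qquad\text{on }\Omega_{c_1/2}.
\]
Hence the coefficients and the first right-hand side in \eqref{eq:pde} have bounded
$\|\cdot\|_{1/2}$-norm there. Fact~\ref{fact:schauder}, applied to $\theta$ and to each
component of $u$, bounds $\|\theta\|_{2,1/2}$ and $\|u\|_{2,1/2}$ on $\Omega_{c_1/4}$.

Differentiate the equation for $u$ in $x$. The components of $Du$ solve equations with the
same principal part, whose right-hand sides involve only $x,u,Du,D^2u$ and so have bounded
$\|\cdot\|_{1/2}$-norm. Fact~\ref{fact:schauder} bounds $\|Du\|_{2,1/2}$ on $\Omega_{c_1/8}$.
A second differentiation bounds $\|D^2u\|_{2,1/2}$ on $\Omega_{c_1/16}$ in the same way.
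Finally, differentiating the equation in $t$ bounds $u_{tt}$. This proves (b) with
$c_0=c_1/16$.
\end{proof}

\section{The density of a single sheet}\label{sec:density}

We keep the situation of Lemma~\ref{lem:sheet}. Let $\Theta_S(\sigma)$ be the part of the
integral \eqref{eq:density} taken over the time-$(-\sigma)$ slice of $S$. Thus
$\Theta_S\le\Theta^\chi_X$. Put
\[
\kappa=\frac12-\frac{16a}3>0 .
\]

\begin{proposition}[the density detects curvature]\label{prop:density}
For $0<\sigma<c_0^2$,
\[
\Theta_S(\sigma)\ge1+\kappa\,\sigma|B|^2(P)-C\big(r_1^{-2}\sigma+\sigma^{3/2}\big).
\]
\end{proposition}

\begin{proof}
Write $\varrho=|x|+|t|^{1/2}$. On $S$ we have $|w|\le C\varrho$.

\emph{Step 1: the cubic polynomial.} Consider the generating function
$\varphi=\zeta+\frac12x\cdot u$. Since $-2\overline\beta=\frac12(u\cdot dx-x\cdot du)$ on $S$,
the first identity of \eqref{eq:basic} reads
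$d\varphi=u\cdot dx-4\theta\,dt-2(\beta-\overline\beta)$. By \eqref{eq:unit},
\begin{equation}\label{eq:phi}
D\varphi=u+O(\varrho^3),\qquad \varphi_t=-4\theta+O(\varrho^3).
\end{equation}
All these functions are smooth, so we may compare their Taylor coefficients at the origin.
We find that $A_{ijk}:=u^k_{ij}(0,0)=\varphi_{ijk}(0,0)$ is symmetric in all three indices.
With Lemma~\ref{lem:sheet}(c) we also find
\[
-4\theta_k(0,0)=\varphi_{kt}(0,0)=u^k_t(0,0)=4A_{iik},\qquad |B|^2(P)=4|A|^2 .
\]
Define
\[
\pp(x,t)=\tfrac16A_{ijk}x_ix_jx_k+4t\,A_{iik}x_k .
\]
This polynomial is caloric and parabolically homogeneous of degree three:
\begin{equation}\label{eq:euler}
\pp_t=4\pp_{ii},\qquad x\cdot D\pp+2t\,\pp_t=3\pp .
\end{equation}
Let $\bar\theta=\theta(P)$. Taylor's theorem and Lemma~\ref{lem:sheet}(b) give
\begin{equation}\label{eq:taylor}
u=D\pp+O(\varrho^3),\qquad Du=D^2\pp+O(\varrho^2),\qquad 4\theta=4\bar\theta-\pp_t+O(\varrho^2).
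\end{equation}
Integrating \eqref{eq:phi} from $(0,0)$ to $(0,t)$ and then to $(x,t)$, we obtain
$\varphi=-4\bar\theta t+\pp+O(\varrho^4)$. Hence, by \eqref{eq:euler},
\[
\zeta+4t\theta=\varphi-\tfrac12x\cdot u+4t\theta
=\pp-\tfrac12x\cdot D\pp-t\,\pp_t+O(\varrho^4)=-\tfrac12\pp+O(\varrho^4).
\]
From now on $t=-\sigma$, so that $\sigma\le\varrho^2$. As $a_K(\sigma)=4\sigma+O(\sigma^2)$,
\begin{equation}\label{eq:v}
v=-\frac{\pp}{2\sigma}+O\Big(\frac{\varrho^4}{\sigma}\Big).
\end{equation}

\emph{Step 2: the integrand.} Let
$d\nu=(16\pi\sigma)^{-n/2}e^{-|x|^2/(16\sigma)}dx$, the Gaussian probability measure on $\R^n$
with variance $8\sigma$ in each coordinate. The cut-off equals $1$ on $S$, so
$\Theta_S(\sigma)=\int_{\R^n}J\,d\nu$, where
\[
J=\sqrt{\det(4G_{ij})}\,\exp\Big(-\frac{|u|^2}{16\sigma}-av^2\Big)\quad\text{for }|x|<c_0,
\qquad J=0\quad\text{otherwise}.
\]
By \eqref{eq:unit}, $(4G_{ij})\ge\big(1-\frac18r_1^{-2}|w|^2\big)(I+Du^TDu)$, with $|w|<1$.
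The inequality $\log(1+s)\ge s-s^2/2$ for $s\ge0$, applied to the eigenvalues of $Du^TDu$,
gives
\[
\log\sqrt{\det(4G_{ij})}\ge\tfrac12|Du|^2-\tfrac14|Du|^4-Cr_1^{-2}\varrho^2 .
\]
Now substitute \eqref{eq:taylor} and \eqref{eq:v}. The errors in the area, Gaussian and
height terms are $O(\varrho^3)$, $O(\varrho^5/\sigma)$ and $O(\varrho^7/\sigma^2)$, and the last
dominates the others. From $J\ge1+\log J$ we obtain, for $|x|<c_0$,
\begin{equation}\label{eq:J}
J\ge1+Q-C\Big(\frac{\varrho^2}{r_1^2}+\frac{\varrho^7}{\sigma^2}\Big),\qquad
Q:=\frac12|D^2\pp|^2-\frac{|D\pp|^2}{16\sigma}-\frac{a\,\pp^2}{4\sigma^2}.
\end{equation}
For $|x|\ge c_0$ we have $1+|Q|\le C\varrho^7/\sigma^2$. After enlarging $C$, inequality
\eqref{eq:J} therefore holds on all of $\R^n$.

\emph{Step 3: the Gaussian integral.} Put $\mathcal Lf=x\cdot Df-8\sigma f_{ii}$. Integration by
parts gives $\int f\,\mathcal Lf\,d\nu=8\sigma\int|Df|^2d\nu$ for polynomials $f$. At
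$t=-\sigma$, \eqref{eq:euler} says that $\mathcal L\pp=3\pp$, and differentiation gives
$\mathcal L\pp_k=2\pp_k$. Since $\pp_{ij}=A_{ijk}x_k$, we find successively
\[
\int|D^2\pp|^2d\nu=8\sigma|A|^2,\qquad \int|D\pp|^2d\nu=32\sigma^2|A|^2,\qquad
\int\pp^2d\nu=\frac{256}3\sigma^3|A|^2 .
\]
Consequently
\[
\int Q\,d\nu=\Big(4-2-\frac{64a}3\Big)\sigma|A|^2=\kappa\,\sigma|B|^2(P).
\]
Finally $\int\varrho^2d\nu\le C\sigma$ and $\int\varrho^7d\nu\le C\sigma^{7/2}$. Integrating
\eqref{eq:J} proves the proposition.
\end{proof}

\section{Proof of the local regularity theorem}\label{sec:proof}

We first bound the curvature, and then show that only one sheet comes near the centre.

\subsection{Point picking and the curvature bound}
An ordinary metric is enough for the selection of the point, so we never need to compare
two charts. On $M\times\R$ put
\[
\dist\big((q,t),(q',t')\big)=\dist_g(q,q')+|t-t'|,
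\]
and let $\mathsf B_s(Y)$ be the closed ball of radius $s$. If $r_1\ge1$, there is
$\Lambda=\Lambda(n,C_\theta)\ge2$ such that, for all $Y\in M\times\R$ and $0<r\le1$,
\begin{equation}\label{eq:balls}
\cC_r(Y)\subset\mathsf B_{\Lambda r}(Y),\qquad
\mathsf B_{1/\Lambda}(Y)\ \text{is a compact subset of }\cC_1(Y).
\end{equation}
Indeed, by \eqref{eq:chart} and \eqref{eq:unit}, $g$ is uniformly equivalent to
$|dw|^2+dz^2$ on $\cB_1$ in the chart at $Y$. Straight segments from the origin give the first
inclusion. The second holds because a short path from the origin cannot leave $\cB_{1/2}$.

\begin{proposition}[curvature bound]\label{prop:curv}
There are $\eps_1,c_2\in(0,\frac12]$, depending only on $n$, $a$ and $C_\theta$, with the
following property. Assume $(\mathrm H_{\eps_1})$, let $X\in\cM$, and put $d=d_1(X,\cU)$.
Then every point of $\cM\cap\cC_{c_2d}(X)$ is controlled at scale $c_2d$.
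\end{proposition}

\begin{proof}
Rescale so that $d=1$. Then $r_1\ge1$, and with $R=1/\Lambda$ the ball $\mathsf B_R(X)$ is a
compact subset of $\cU$. By properness the function
\[
\big(R-\dist(X,\hat F(\,\cdot\,))\big)\,|B|
\]
attains its maximum $m$ over $\mathsf B_R(X)$ at some $P\in\cN$. We claim that $m\le C$.

We may assume $m\ge\Lambda$. Put $Y=\hat F(P)$, $s=R-\dist(X,Y)$ and
$\lambda=2|B|(P)=2m/s$. By maximality, $|B|\le\lambda$ over $\mathsf B_{s/2}(Y)$. Since
$1/\lambda\le s/(2\Lambda)\le1$, \eqref{eq:balls} gives
$\cC_{1/\lambda}(Y)\subset\mathsf B_{s/2}(Y)\subset\cU$. So $Y$ is controlled at scale
$1/\lambda$.

After rescaling by $\lambda$, the point $Y$ is controlled at scale $1$, the curvature at $P$ is
$\frac12$, and the geometric radius is at least $\lambda\ge m$.
Proposition~\ref{prop:density} and $(\mathrm H_{\eps_1})$ give
\[
\eps_1\ge\sigma\Big(\frac\kappa4-C_1m^{-2}-C_1\sigma^{1/2}\Big)\qquad(0<\sigma<c_0^2),
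\]
where $C_1$ is the constant of that proposition. Fix $\sigma_1<c_0^2$ with
$C_1\sigma_1^{1/2}\le\kappa/8$, and define $\eps_1=\kappa\sigma_1/16$. Taking
$\sigma=\sigma_1$ yields $m^2\le16C_1/\kappa$, which proves the claim.

Return to the normalisation $d=1$. The claim gives $|B|\le2C/R$ over $\mathsf B_{R/2}(X)$. Put
$c_2=\min\{R/(4\Lambda),R/(2C)\}$. For $Y\in\cC_{c_2}(X)$, \eqref{eq:balls} gives
$\cC_{c_2}(Y)\subset\mathsf B_{R/2}(X)\subset\cU$, and the proposition follows.
\end{proof}

\subsection{Excluding a second sheet}
The first sheet contributes almost one to the density. A crude lower bound for the
contribution of a second sheet is therefore sufficient.

\begin{proposition}[a single sheet]\label{prop:single}
There are $\eps_2>0$ and $c_3\in(0,c_0)$, depending only on $n$, $a$ and $C_\theta$, with the
following property. Assume $(\mathrm H_{\eps_2})$, let $X\in\cM$, and suppose that every point
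of $\cM\cap\cC_1(X)$ is controlled at scale $1$. Let $S$ be the sheet of
Lemma~\ref{lem:sheet} through a point over $X$. Then every point of $\cN$ over
$\cC_{c_3}(X)$ belongs to $S$.
\end{proposition}

\begin{proof}
Let $r$ be small, and suppose that $P_1=(p_1,t_1)\notin S$ lies over $\cC_r(X)$. All constants
below are independent of $r$. Follow the trajectory of $P_1$ back to $P_2=(p_1,-r^2)$. This
takes time less than $2r^2$. By \eqref{eq:bounds} the trajectory exists and satisfies
\begin{equation}\label{eq:small}
|w|\le Cr,\qquad |z|\le Cr^2
\end{equation}
in the chart at $X$. In particular $\hat F(P_2)$ lies in $\cC_1(X)$, so it is controlled at
scale $1$.

Apply Lemma~\ref{lem:sheet} at $P_2$, in the chart at $\hat F(P_2)$. Let $W$ be the part of the
resulting sheet which lies in the time slice of $P_2$ and above the base disc of radius $r$.
Being a $1$-Lipschitz graph, $W$ has area at least $cr^n$, and each of its points is joined to
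$P_2$ by a path in $W$ of length at most $Cr$. In the chart at $X$, along such a path with unit
speed, \eqref{eq:basic} and \eqref{eq:unit} give $|\dot w|\le C$ and $|\dot z|\le C|w|$. Hence
\eqref{eq:small} holds on $W$ too, with a larger $C$.

For small $r$, the union of $W$ and the trajectory is therefore a connected subset of the set
$\cN'$ of Lemma~\ref{lem:sheet}(a) at $X$. It contains $P_1\notin S$, so it is disjoint from
$S$.

Take $\sigma=r^2$. On $W$ the cut-off equals $1$, and both $|w|^2/\sigma$ and $|v|$ are bounded
by $C$. Here we use \eqref{eq:small}, $|\theta|\le C_\theta$ and $0<a_K(\sigma)\le8\sigma$. So
$W$ contributes at least a constant $c_4>0$ to $\Theta^\chi_X(r^2)$. Adding the contribution of
$S$ from Proposition~\ref{prop:density}, we get
\[
\Theta^\chi_X(r^2)\ge1-Cr^2+c_4 .
\]
Put $\eps_2=c_4/2$, and choose $r=c_3$ small enough for the argument above and with
$Cc_3^2<c_4/2$. The last inequality then contradicts $(\mathrm H_{\eps_2})$.
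\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\begin{proof}
Put $\eps=\min\{\eps_1,\eps_2\}$ and let $X\in\cM$. The bound on $|B|$ is part of
Proposition~\ref{prop:curv}. Rescale so that $c_2d_1(X,\cU)=1$. By the same proposition,
Proposition~\ref{prop:single} applies at $X$. Let $S$, $u$, $\zeta$ and the rotation of the
chart be those of Lemma~\ref{lem:sheet}.

Let $0<r\le c_3/3$. After a further rescaling by $1/r$, the sheet is described on $\Omega_1$ by
\[
u^{(r)}(x,t)=r^{-1}u(rx,r^2t),\qquad \zeta^{(r)}(x,t)=r^{-2}\zeta(rx,r^2t).
\]
These functions are smooth and have the normalisation of Definition~\ref{def:K}. Their graph
has Legendrian slices, because it is part of the flow. Before this last rescaling, the box
$\mathbf B$ lies in $\cC_{3r}(X)$. By Proposition~\ref{prop:single}, every point over it belongs
to $S$, on which $(x,t)$ is injective. This gives conditions (i) and (ii).

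By Lemma~\ref{lem:sheet}(b), the functions $Du^{(r)}$, $D^2u^{(r)}$, $u^{(r)}_t$ and their first
derivatives in $x$ and $t$ are bounded by $Cr$. The set $\Omega_1$ is convex and has parabolic
diameter at most $2$. Hence $\|u^{(r)}\|_{2,\alpha}\le C_2r$, with $C_2$ independent of
$\alpha\in(0,1)$. Thus every $r\le c_5:=\min\{c_3/3,1/C_2\}$ is admissible. In the original
scale, every $r\le c_2c_5\,d_1(X,\cU)$ is admissible, and the theorem follows with
$C=\max\{3,1/(c_2c_5)\}$.
\end{proof}

\subsection{The model version and the gap theorem}\label{subsec:gap}
In the Heisenberg group $\mathbb H^n$, left translations provide global charts with $h=g_0$
and $\beta=\overline\beta$. Take $\psi_q\equiv1$ and $K=-2$. Every positive number is then a
geometric radius, and Theorem~\ref{thm:A} with $r_1$ arbitrarily large is the model theorem
\cite[Theorem~5.6]{CQZ26b}. We also recover the gap theorem \cite[Theorem~5.7]{CQZ26b} for
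flows as in Definition~\ref{def:flow}.

\begin{corollary}[gap theorem]
Let a non-empty smooth local Legendrian flow in $\mathbb H^n\times\R$, with $K=-2$ and upper end
$T_*$, satisfy $\Theta^\chi_X(\sigma)\le1+\eps$ for all $X\in\cM$ and all $\sigma>0$. Then
$\theta$ is a constant $\bar\theta$. Up to a left translation, a rotation and a translation in
time, the flow is the plane $\{y=0,\ z=-4\bar\theta t,\ t\le T_*\}$, covered once.
\end{corollary}

\begin{proof}
Here $d_1=r_1$ is arbitrary, so $B\equiv0$ by Theorem~\ref{thm:A}. By \eqref{eq:F}, $\theta$ is
locally constant. Fix a point $P$ over some $X\in\cM$ and rotate the chart at $X$ as in
Section~\ref{sec:graphs}. Lemma~\ref{lem:sheet} and Proposition~\ref{prop:single} apply at
every scale. On the sheet through $P$, \eqref{eq:basic} gives $\nabla^2w=0$ and
$\partial_tw=0$. Hence $D^2u=0$ and $u_t=0$, so $u=0$ and $\zeta=-4\theta(P)t$. As the scale
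tends to infinity, these sheets exhaust $\cN$ and their images exhaust the plane.
\end{proof}

\begin{thebibliography}{CQZ26b}

\bibitem[Ber23]{Ber23}
J.~Bernstein, \emph{Rigidity properties of Colding--Minicozzi entropies}, arXiv:2306.11618, 2023.

\bibitem[CQZ26a]{CQZ26a}
S.-C.~Chang, H.~Qiu and L.~Zhang, \emph{Height-localised monotonicity and tangent structures for
Legendrian mean curvature flow in Sasakian manifolds}, arXiv:2611.39447, 2026.

\bibitem[CQZ26b]{CQZ26b}
S.-C.~Chang, H.~Qiu and L.~Zhang, \emph{Local regularity and the first singular time of
Legendrian mean curvature flow}, arXiv:2611.39451, 2026.

\bibitem[CWZ26]{CWZ26}
S.-C.~Chang, C.-T.~Wu and L.~Zhang, \emph{Contact blow-up analysis of the Legendrian mean
curvature flow and a Smale-type theorem for strict contactomorphisms of Sasakian spheres},
arXiv:2312.15996v4, 2026.

\bibitem[DGS24]{DGS24}
G.~De Philippis, C.~Gasparetto and F.~Schulze, \emph{A short proof of Allard's and Brakke's
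regularity theorems}, Int. Math. Res. Not. IMRN (2024), no.~9, 7594--7613.

\bibitem[Eck04]{Eck04}
K.~Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, Boston, 2004.

\bibitem[Has14]{Has14}
R.~Haslhofer, \emph{Lectures on mean curvature flow}, arXiv:1406.7765, 2014.

\bibitem[Hui90]{Hui90}
G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow},
J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[KP89]{KP89}
L.~Karp and M.~Pinsky, \emph{Volume of a small extrinsic ball in a submanifold},
Bull. London Math. Soc. \textbf{21} (1989), 87--92.

\bibitem[Kry96]{Kry96}
N.~V.~Krylov, \emph{Lectures on elliptic and parabolic equations in H\"older spaces},
Graduate Studies in Mathematics, vol.~12, Amer. Math. Soc., 1996.

\bibitem[Lie96]{Lie96}
G.~M.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

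\bibitem[Nev07]{Nev07}
A.~Neves, \emph{Singularities of Lagrangian mean curvature flow: zero-Maslov class case},
Invent. Math. \textbf{168} (2007), 449--484.

\bibitem[ONe66]{ONe66}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13}
(1966), 459--469.

\bibitem[Smo03]{Smo03}
K.~Smoczyk, \emph{Closed Legendre geodesics in Sasaki manifolds}, New York J. Math. \textbf{9}
(2003), 23--47.

\bibitem[Whi05]{Whi05}
B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2)
\textbf{161} (2005), 1487--1519.

\end{thebibliography}
\end{document}
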